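# The Exact Guarantee for Sequential Search without Priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** A searcher draws alternatives from an unknown distribution. She wants a fixed fraction of the informed searcher's payoff, under every distribution and after every history. Schlag and Zapechelnyuk (2021) found the best fraction when her outside option is not too small, and showed that it tends to $1/4$ as the outside option vanishes. We determine the best fraction and an optimal rule for every outside option and every discount factor. The solution is a maximum of explicit finite products. It yields the exact point at which the earlier formula stops applying. It also shows that the guarantee at outside option $x$ exceeds $1/4$ by $(4\pi^2+o(1))\big(\ln\ln\frac1x\big/\ln\frac1x\big)^2$.

## 1 Introduction

The classical advice to a searcher is to stop once she holds an offer above her reservation value. To compute that value she needs the distribution of offers, which a first-time buyer or a newly unemployed worker rarely knows. If she stops quickly, she may miss a rare and valuable alternative. If she waits, she may waste the offer she already has. How much of the informed searcher's payoff can she secure?

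Schlag and Zapechelnyuk (2021) made this question precise. They call a stopping rule *dynamically robust* if it maximizes the worst ratio of its payoff to the optimal payoff, over all distributions and all histories. Normalize the best conceivable alternative to $1$ and let $x$ be the outside option. When at most one value above $x$ can occur and $x\le\delta^2/(2-\delta)$, with $\delta$ the discount factor, they show that the best ratio is
$$\rho(x)=\tfrac12+\tfrac18\Big(x+\sqrt{x(x+8)}\Big).$$
The same ratio holds against all distributions if $x$ is not too small, and they locate the cutoff numerically near $1/89$. Below the cutoff they have a numerical procedure, the lower bound $1/4$, and convergence to $1/4$ as $x\to0$. To our knowledge, neither a formula for this range nor a rate of convergence has been available. This is the range in which the searcher is most uncertain about the scale of what she may find.

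Our main result, Theorem 1, solves the problem for all $x$ and $\delta$. The obstacle to a high guarantee is a *ladder* of increasingly valuable alternatives. A searcher on one rung must delay, because a higher rung may exist. That delay lowers the value of reaching her current rung, so she must delay even more on the rung below. Eventually she delays so much that she wastes her outside option. Each ladder has an explicit weight, and a guarantee is attainable exactly when the outside option is at least the largest weight.

Theorem 2 gives the rate. Writing $L=\ln(1/x)$, the best ratio $R^*(x)$ satisfies
$$\sqrt{R^*(x)-\tfrac14}=\frac{2\pi}{L}\Big(\ln L-\tfrac12\ln\ln L+O(1)\Big).$$
The discount factor enters only the bounded term. Even a very loose bound on the best alternative therefore has value, and that value vanishes only at a logarithmic pace.

Section 4 derives explicit constants. For $\delta\ge1/2$, the cutoff for $\rho$ is an algebraic number, approximately $1/89.3$. One half of the optimal payoff can be guaranteed exactly when $x$ is at least a second algebraic number, approximately $1/247.9$. We also find the worst-case ratio when only $m$ values above the outside option are possible.

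**Related Literature.** The model and the criterion are due to Schlag and Zapechelnyuk (2021). They also showed that stationary rules and two-point distributions suffice. Our Proposition 1 expresses that reduction as one explicit inequality, which we prove from scratch. The informed benchmark is that of McCall (1970) and Weitzman (1979). Parakhonyak and Sobolev (2015) and Auster and Che (2025) study search without priors under regret criteria.

Two of our tools have counterparts elsewhere. To verify a rule against all distributions, we bound its value by a monotone payoff with a kink tied to the reservation value, so that additional draws can only help. Durandard, Vaidya and Xu (2025) use this device in the form of a debt contract. The trigonometric treatment of a nearly critical recurrence is familiar from search on a line with a bounded target distance (López-Ortiz and Schuierer, 2001; Bose, De Carufel and Durocher, 2015). There the correction to the limiting ratio is an inverse squared logarithm. Here the rungs must also be widely separated, which produces the iterated logarithm.

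## 2 Model

A searcher starts with an outside option $x\in(0,1]$ and discounts by $\delta\in(0,1)$. Alternatives are drawn independently from an unknown distribution $F$ on a known Borel set $X\subseteq[0,1]$ with $0\in X$. Except in Section 4.2, $X=[0,1]$.

A history $h$ lists the outside option and the draws so far, and $y(h)$ is its largest entry. Each round proceeds as follows.

1. The searcher stops with probability $p(h)$ and collects $y(h)$.
2. Otherwise one period passes, and she observes another draw.

A *rule* is any measurable function $p$ from histories to $[0,1]$. It is *stationary* if it depends only on $y(h)$. Let $U_p(F,h)$ be the rule's expected payoff from history $h$ onward, discounted to that history. Never stopping pays zero.

A searcher who knows $F$ obtains $V(F,h)=\max\{y(h),c_F\}$ (Weitzman, 1979), where the reservation value $c_F$ solves
$$c_F=\frac{\delta}{1-\delta}\,\mathbb E_F\big[(Z-c_F)^+\big].\tag{1}$$
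The *guarantee* of a rule and the *dynamically robust ratio* are
$$R_p(x)=\inf_h\inf_F\frac{U_p(F,h)}{V(F,h)},\qquad R^*(x)=\sup_pR_p(x).$$
The original definition takes the inner infimum over priors consistent with $h$. It gives the same number (Schlag and Zapechelnyuk, 2021, Propositions 1 and 2). We call $r$ *attainable* if some rule has $R_p(x)\ge r$.

If $x\ge\delta$, stopping at once is always optimal and $R^*(x)=1$. From now on, $x<\delta$ and $r\in(0,1)$.

## 3 Robust Rules

### 3.1 The Searcher's Speed

We summarize a rule by how quickly it stops when nothing better arrives. Let $Y=\{x\}\cup(X\cap(x,1])$, and let $\tau$ be the number of further draws before stopping. The *speed* of $p$ at $y\in Y$ is
$$S_p(y)=\sup\ \mathbb E_G\big[\delta^\tau\mid h\big],$$
where the supremum is over histories with $y(h)=y$ and distributions $G$ on $X\cap[0,y]$. A stationary rule has speed $s(y)$ when it stops with probability
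$$p(y)=\frac{(1-\delta)s(y)}{1-\delta s(y)}.\tag{2}$$

**Observation 1.** *If $R_p(x)\ge r$, then $S_p(y)\ge r$ for every $y\in Y$.*

Indeed, if every draw is zero, the informed searcher obtains $y$ and the rule obtains at most $yS_p(y)$.

The possibility of a better alternative limits the speed from above. For $v>0$, define
$$\psi_r(v)=\max_{0<\beta\le\delta}(1-\beta)\Big(r-\frac v\beta\Big)^+=
\begin{cases}(\sqrt r-\sqrt v)^2,&v\le\delta^2r,\\ (1-\delta)(r-v/\delta),&\delta^2r\le v\le\delta r,\\ 0,&v\ge\delta r.\end{cases}$$
Consider the following condition on a function $s:Y\to[r,1]$:
$$\big(1-s(y)\big)\big(s(z)-r\big)\ \ge\ s(y)\,\psi_r(y/z)\qquad\text{for all }y<z\text{ in }Y.\tag{3}$$

**Proposition 1.**

*(a) If $R_p(x)\ge r$, then $S_p$ satisfies (3).*

*(b) If a nondecreasing $s:Y\to[r,1]$ satisfies (3), then the stationary rule (2) has guarantee at least $r$.*

*Proof.* (a) Write $S=S_p$. Fix $y<z$, put $v=y/z$, and take $\beta\in(0,\delta]$ with $\beta r>v$. If there is no such $\beta$, then $\psi_r(v)=0$ and (3) follows from Observation 1.

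Choose $\alpha\in(0,1]$ so that $\beta=\delta\alpha/(1-q)$, where $q=\delta(1-\alpha)$. Take any history $h$ with $y(h)=y$ and any $G$ on $X\cap[0,y]$. Let $M=\mathbb E_G[q^\tau\mid h]$, with $0^0=1$. Then
$$\delta\alpha\,\mathbb E_G\Big[\sum_{j=1}^{\tau}q^{j-1}\ \Big|\ h\Big]=\beta(1-M).\tag{4}$$

Let $F$ draw $z$ with probability $\alpha$ and draw from $G$ otherwise. Waiting for $z$ pays $\beta z$. Under $p$, stopping before $z$ arrives contributes $yM$. Once $z$ arrives, the continuation payoff is at most $zS(z)$. By (4),
$$r\beta z\le U_p(F,h)\le yM+\beta(1-M)zS(z).$$
Since $\beta S(z)\ge\beta r>v$, this gives
$$M\le\bar M:=\frac{\beta(S(z)-r)}{\beta S(z)-v}<1.$$

Next, $\delta^\tau=q^\tau+\delta\alpha\sum_{j=1}^\tau q^{j-1}\delta^{\tau-j}$. Under $G$, the conditional expectation of $\delta^{\tau-j}$ after draw $j$ is at most $S(y)$. Using (4) again,
$$\mathbb E_G[\delta^\tau\mid h]\le M+\beta(1-M)S(y)\le\bar M+\beta(1-\bar M)S(y).$$
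Taking the supremum over $h$ and $G$ yields $(1-S(y))\bar M\ge S(y)(1-\beta)(1-\bar M)$. Substituting for $\bar M$ gives
$$(1-S(y))(S(z)-r)\ge S(y)(1-\beta)(r-v/\beta).$$
Maximizing over $\beta$ proves (3).

(b) Fix $F$, and put $c=c_F$, $u(y)=ys(y)$ and
$$W(y)=rc+\big(u(y)-rc\big)^+.$$
The function $W$ is bounded and nondecreasing, and $W(y)\ge r\max\{y,c\}$. It suffices to show
$$W(y)\le p(y)y+(1-p(y))\,\delta\,\mathbb E\,W(y\vee Z),$$
because iterating this inequality gives $U_p\ge W$. By (2), the inequality is equivalent to
$$W(y)\le s(y)y+(1-s(y))D,\qquad D:=\frac{\delta}{1-\delta}\,\mathbb E\big[W(y\vee Z)-W(y)\big].\tag{5}$$
As $D\ge0$, (5) holds whenever $W(y)=u(y)$.

Otherwise $W(y)=rc>u(y)\ge ry$, so $c>y$. Put
$$t=\tfrac{\delta}{1-\delta}\Pr(Z>c),\qquad \beta=\tfrac t{1+t},\qquad m=\mathbb E[Z\mid Z>c],\qquad \bar u=\mathbb E[u(Z)\mid Z>c].$$
Equation (1) says $c=t(m-c)$. Hence $\beta\in(0,\delta]$ and $c=\beta m$. For each $z>c$, condition (3) implies
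$$(1-s(y))\,t\,\big(u(z)-rz\big)\ge s(y)\big(r\beta z-y\big).$$
Both sides are linear in $(z,u(z))$, so averaging over $Z>c$ gives $(1-s(y))\,t(\bar u-rm)\ge s(y)(rc-y)$. Also,
$$D\ge t(\bar u-rc)=t(\bar u-rm)+rc.$$
The right side of (5) is therefore at least $s(y)y+s(y)(rc-y)+(1-s(y))rc=rc$. ∎

### 3.2 Characterization of the Robust Ratio

Condition (3) tells us how far apart two alternatives can be, given the speeds at each. To use it in this direction, invert $\psi_r$:
$$\varphi_r(\omega)=\begin{cases}\delta\big(r-\frac{\omega}{1-\delta}\big),&0\le\omega\le(1-\delta)^2r,\\ (\sqrt r-\sqrt\omega)^2,&(1-\delta)^2r\le\omega\le r,\\ 0,&\omega\ge r.\end{cases}$$
For $v>0$ and $\omega\ge0$,
$$\psi_r(v)>\omega\iff v<\varphi_r(\omega).\tag{6}$$

A **ladder** is a sequence $1=\sigma_0>\sigma_1>\dots>\sigma_n\ge r$ with $n\ge0$. It is **complete** if $\sigma_n=r$. Its **weight** is
$$\prod_{k=1}^n\varphi_r(\omega_k),\qquad \omega_k=\frac{(1-\sigma_k)(\sigma_{k-1}-r)}{\sigma_k},$$
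where the empty product is $1$. Let $\Gamma(r)$ be the supremum of the weights of complete ladders.

**Theorem 1.** *A guarantee $r$ is attainable if and only if $x\ge\Gamma(r)$. Moreover,*
$$R^*(x)=\max\{r:\Gamma(r)\le x\}.$$
*For $r=R^*(x)$, the stationary rule (2) with speed*
$$s^*(y)=\inf\{\sigma_n:\ \sigma\text{ is a ladder of weight greater than }y\},\qquad s^*(1)=1,$$
*is dynamically robust. Every dynamically robust rule has speed at most $s^*$.*

*Proof.* See Appendix A.1. ∎

The entries of a ladder are ceilings on the searcher's speed. If her speed at $z$ is at most $\sigma_{k-1}$, then her speed at any $y<\varphi_r(\omega_k)z$ is below $\sigma_k$. A complete ladder of weight above $x$ thus forces her speed at the outside option below $r$, contrary to Observation 1. The theorem says that there is no other obstacle.

Each factor is at most $\delta r$, so only ladders with $n\le\ln x/\ln(\delta r)$ steps matter. The criterion is therefore a finite-dimensional maximization. We do not claim that it has an elementary closed form for every $x$.

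**Why one quarter?** Direct calculation gives
$$r-\omega_k=\frac{g_k}{\sigma_k},\qquad g_k:=r-\sigma_{k-1}(1-\sigma_k).\tag{7}$$
A step has positive weight exactly when $g_k>0$. If $r\le1/4$, every complete ladder has a step with $\sigma_{k-1}\ge1/2\ge\sigma_k$, and that step has $g_k\le0$. Hence $\Gamma(r)=0$.

If $r=1/4+\varepsilon$, a ladder can pass through $1/2$, but only slowly. It needs about $\pi/(2\sqrt\varepsilon)$ steps, and a typical step has weight of order $\varepsilon^2$, up to logarithms. The next theorem makes this count precise.

**Theorem 2.** *Fix $\delta\in(0,1)$ and let $L=\ln(1/x)$. As $x\to0$,*
$$R^*(x)=\frac14+\frac{4\pi^2}{L^2}\Big(\ln L-\tfrac12\ln\ln L+O(1)\Big)^2,$$
*where the bound on the $O(1)$ term depends only on $\delta$.*

*Proof.* See Appendix A.2. ∎

### 3.3 Discussion of Assumptions

**Learning.** Proposition 1(a) covers rules that use the entire history. Such a rule might stop faster after seeing the same offer many times. The background distribution $G$ in the proof shows why this cannot improve the guarantee: any pattern of low draws can coexist with a rare, much better alternative.

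**The criterion.** We require the guarantee after every history. A searcher who can commit and cares only about her initial payoff faces a different problem, which our upper bounds do not address.

**Bounded alternatives.** The bound on alternatives is what lets the searcher stop at full speed near the top, so that ladders start at $\sigma_0=1$. Theorem 2 measures the value of knowing this bound.

## 4 Explicit Values and Extensions

### 4.1 When Short Ladders Suffice

Let $\hat k\approx0.73406$ be the unique root of $8k^3+7k^2-4k-4$ in $(1/\sqrt2,1)$. Put
$$\hat r=\hat k^2\approx0.53884,\qquad \hat x=\frac{(2\hat r-1)^2}{\hat r}\approx\frac1{89.3}.$$

**Proposition 2.**

*(a) If $\hat x\le x\le\delta^2/(2-\delta)$, then $R^*(x)=\rho(x)$. If $\delta^2/(2-\delta)\le x<\delta$, then $R^*(x)$ is the solution $r\in(1/2,1)$ of*
$$\delta r-\frac{\delta(1-r)^2}{(1-\delta)r}=x.$$

*(b) If $\delta\ge1/2$ and $x<\hat x$, then $R^*(x)<\rho(x)$.*

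*(c) If $\delta\ge1/2$, then $R^*(x)\ge1/2$ if and only if*
$$x\ge\tfrac14\Big(1-\sqrt{\sqrt2-1}\Big)^4\approx\frac1{247.9}.$$

*Proof.* See Appendix A.3. ∎

The formulas in (a) come from the one-step ladder, in which the searcher fears only the best possible alternative. At $\hat x$, the two-step ladder $1>\sqrt r>r$ overtakes it. From then on she must also account for an intermediate offer that she would be slow to accept. Parts (a) and (b) prove the cutoff that Schlag and Zapechelnyuk found numerically and identify its exact value.

### 4.2 Finitely Many Values

A searcher may know a finite list of possible offers, such as a pay scale. A ladder cannot then have more steps than there are offers.

**Proposition 3.** *Suppose $X$ contains exactly $m\ge1$ values above $x$. Then*
$$R^*(x)\ge\frac1{4\cos^2\frac{\pi}{m+3}}.$$
*For every $m$ and $\delta$, the right side is the infimum of $R^*(x)$ over such pairs $(X,x)$.*

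*Proof.* See Appendix A.4. ∎

For $m=1$ this is the known ratio $1/2$. It equals $(3-\sqrt5)/2$ for $m=2$ and $1/3$ for $m=3$, and it decreases to $1/4$.

## Appendix A: Proofs Omitted from Main Text

### A.1 Proof of Theorem 1

**Part 1: Necessity.** Suppose $R_p(x)\ge r$, and write $S=S_p$. Take $y\in[x,1]$ and a ladder with $n\ge1$ steps and weight greater than $y$. We claim that $S(y)<\sigma_n$.

Choose $0<v_k<\varphi_r(\omega_k)$ with $\prod_kv_k=y$. Put $z_0=1$ and $z_k=v_kz_{k-1}$. We have $S(z_0)\le\sigma_0$. If $S(z_{k-1})\le\sigma_{k-1}$ and $S(z_k)\ge\sigma_k$, then Proposition 1(a) gives
$$\psi_r(v_k)\le\frac{(1-S(z_k))(S(z_{k-1})-r)}{S(z_k)}\le\omega_k,$$
which contradicts (6). By induction, $S(z_k)<\sigma_k$ for all $k\ge1$, proving the claim.

It follows that $S\le s^*$. If $x<\Gamma(r)$, the claim applied to a complete ladder gives $S(x)<r$, contrary to Observation 1. Hence $x\ge\Gamma(r)$.

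**Part 2: Sufficiency.** Suppose $x\ge\Gamma(r)$, and define $s=s^*$ using this $r$. The function $s$ is nondecreasing with values in $[r,1]$. By Proposition 1(b), we only need to verify (3).

Suppose (3) fails at $y<z$, and put $v=y/z$. Choose a ladder of weight at least $z$ whose last entry $\sigma'\ge s(z)$ is so close to $s(z)$ that
$$\frac{(1-s(y))(\sigma'-r)}{s(y)}<\psi_r(v).$$
For $z=1$, use the ladder with no steps. We have $\sigma'>r$, because $z>x\ge\Gamma(r)$.

If $s(y)>r$, choose $\sigma\in(r,s(y))$ close enough to $s(y)$ that $(1-\sigma)(\sigma'-r)/\sigma<\psi_r(v)$. If $s(y)=r$, take $\sigma=r$. In both cases $\sigma<\sigma'$. By (6), appending $\sigma$ multiplies the weight by more than $v$, so the new ladder has weight greater than $y$. In the first case this contradicts the definition of $s(y)$. In the second it contradicts $\Gamma(r)\le x$.

**Part 3: The maximum exists.** The attainable $r$ form an interval, which contains $(0,1/4]$ by (7). The interval is bounded away from $1$, since the weight of the one-step complete ladder tends to $\delta>x$ as $r\to1$.

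If $\Gamma(r)>x$, take a complete ladder of weight greater than $x$ and replace its last entry by a slightly smaller $r'$. Continuity of the weight gives $\Gamma(r')>x$. The interval therefore contains its right endpoint. ∎

### A.2 Proof of Theorem 2

We first change coordinates. Write $r\in(1/4,1)$ as $r=1/(4\cos^2\eta)$ with $\eta\in(0,\pi/3)$, and define
$$\sigma(\theta)=\tfrac12+\tfrac12\tan\eta\,\cot\theta,\qquad0<\theta<\pi.$$

**Lemma 1.** *Complete ladders correspond, through $\sigma_k=\sigma(\theta_k)$, to sequences $\eta=\theta_0<\dots<\theta_n=\pi-2\eta$. With $d_k=\theta_k-\theta_{k-1}$,*
$$g_k=\frac{r\sin\eta\,\sin(\eta-d_k)}{\sin\theta_{k-1}\sin\theta_k}.\tag{8}$$
*Step $k$ has positive weight if and only if $d_k<\eta$. In that case,*
$$\tfrac14\delta^2g_k^2\le\varphi_r(\omega_k)\le64g_k^2.\tag{9}$$

*Proof.* The function $\sigma(\cdot)$ is decreasing, with $\sigma(\eta)=1$ and $\sigma(\pi-2\eta)=r$. Put $e=\frac12\tan\eta=\sqrt r\sin\eta$. Then $r=\frac14+e^2$ and $\frac12=\sqrt r\cos\eta$, so
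$$g_k=e^2(1+\cot\theta_{k-1}\cot\theta_k)-\tfrac e2(\cot\theta_{k-1}-\cot\theta_k)=\frac{e\,(e\cos d_k-\frac12\sin d_k)}{\sin\theta_{k-1}\sin\theta_k}.$$
This is (8), and the sign of $g_k$ follows.

For $0\le\omega\le r$, we have $\varphi_r(\omega)\le(\sqrt r-\sqrt\omega)^2\le(r-\omega)^2/r$. On its middle branch, $\varphi_r(\omega)\ge(r-\omega)^2/(4r)$. On its first branch, $\varphi_r(\omega)\ge\delta^2r\ge\delta^2(r-\omega)^2/r$. Combining these bounds with (7) and $1/4<r\le\sigma_k\le1$ gives (9). ∎

Let $\lambda=\ln(1/\eta)$. We show that, as $\eta\to0$,
$$\ln\frac1{\Gamma(r)}=\frac\pi\eta\big(4\lambda+2\ln\lambda+O(1)\big).\tag{10}$$
Throughout, $\eta$ is small and $C$ denotes constants depending only on $\delta$.

**Step 1: A ladder of large weight.** Take $n=\lceil\pi/(\eta(1-1/\lambda))\rceil$ equal steps. Then $\eta/\lambda\le\eta-d_k<\eta$, so (8) gives $g_k\ge\eta^2/(16\lambda)$. By (9),
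$$-\ln\varphi_r(\omega_k)\le4\lambda+2\ln\lambda+C.$$
Since $n\le(\pi/\eta)(1+2/\lambda)+1$, summing proves the upper bound in (10).

**Step 2: No ladder is much heavier.** Take any complete ladder of positive weight. Call a step *central* if both its endpoints lie in $[2\sqrt\eta,\pi-2\sqrt\eta]$. Every step is shorter than $\eta$, so the central steps have total length at least $\pi-6\sqrt\eta$. Their endpoints have sine at least $\sqrt\eta$.

For a central step, put
$$\kappa_k=1-\frac{d_k}\eta\in(0,1),\qquad A_k=2\lambda+\ln\sin\theta_{k-1}+\ln\sin\theta_k\ge\lambda.$$
Equation (8) gives $g_k\le\kappa_k\exp(-A_k)$. We also have $\kappa A-\ln\kappa\ge1+\ln A$ for all $\kappa,A>0$. By (9),
$$\begin{aligned}-\ln\varphi_r(\omega_k)&\ge2(A_k-\ln\kappa_k)-\ln64\\ &\ge2(1-\kappa_k)A_k+2\ln\lambda-\ln64\\ &\ge\frac{d_k}\eta\big(2A_k+2\ln\lambda-\ln64\big),\end{aligned}$$
where the last line uses $\lambda\ge8$.

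If $\theta$ lies in a central step, the sine at each endpoint of that step is at least $\frac12\sin\theta$. Hence
$$\sum_{k\text{ central}}d_k(\ln\sin\theta_{k-1}+\ln\sin\theta_k)\ge2\int_0^\pi\ln\frac{\sin\theta}2\,d\theta\ge-C.$$
The remaining steps have weight below one. Thus minus the logarithm of the ladder's weight is at least
$$\frac1\eta\Big[(\pi-6\sqrt\eta)(4\lambda+2\ln\lambda-\ln64)-C\Big].$$
This proves the lower bound in (10).

**Step 3: Inversion.** By Lemma 1, $\Gamma(r)>0$ for every $r>1/4$. By (10), $\Gamma(r)\to0$ as $r\downarrow1/4$. Theorem 1 then shows that $R^*(x)>1/4$ and $R^*(x)\to1/4$ as $x\to0$.

Let $\eta$ correspond to $r=R^*(x)$. We have $\Gamma(r)\le x<\Gamma(r')$ for every $r'>r$. Applying (10) at $r$, and at $r'\downarrow r$, gives
$$L=\frac{4\pi}\eta\Big(\lambda+\tfrac12\ln\lambda+O(1)\Big).$$
Taking logarithms, $\ln L=\lambda+\ln\lambda+O(1)$. Therefore $\ln\lambda=\ln\ln L+o(1)$ and $\lambda=\ln L-\ln\ln L+O(1)$. Substituting,
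$$\eta=\frac{4\pi}L\Big(\ln L-\tfrac12\ln\ln L+O(1)\Big).$$
The theorem follows from $\sqrt{r-1/4}=\frac12\tan\eta=\frac\eta2+O(\eta^3)$. ∎

### A.3 Proof of Proposition 2

Let $r\ge1/2$ and $H=\sqrt{(1-r)/r}\le1$. For a complete ladder, put
$$a_k=\sqrt{\frac{\sigma_k-r}r},\qquad b_k=\sqrt{\frac{1-\sigma_k}{\sigma_k}}.$$
The $a_k$ decrease from $H$ to $0$, and the $b_k$ increase from $0$ to $H$. Each pair lies on the curve
$$(1+a^2)(1+b^2)=1/r.\tag{11}$$
Since $\omega_k=ra_{k-1}^2b_k^2$, the ladder's weight is at most $Q^2$, where
$$Q=r^{n/2}\prod_{k=1}^n(1-a_{k-1}b_k).$$
Equality holds if every factor $1-a_{k-1}b_k$ is at most $\delta$. Let $a_*=(r^{-1/2}-1)^{1/2}$, so that $(a_*,a_*)$ lies on (11) and corresponds to $\sigma=\sqrt r$.

**Lemma 2.** *For nonnegative $(a,b)$ on (11),*
$$(1-Ha)(1-Hb)\le\max\{1-H^2,\ (1-Ha_*)^2\}.$$
*For $r\in(1/2,1)$, the inequality $\sqrt r\,(1-Ha_*)^2\le1-H^2$ holds if and only if $r\ge\hat r$, with equality at $\hat r$.*

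*Proof.* Put $w=ab\in[0,a_*^2]$. Equation (11) gives $(a+b)^2=H^2+2w-w^2$. The product therefore equals
$$1-H\sqrt{H^2+2w-w^2}+H^2w.$$
This is convex in $w$, and its values at the two endpoints are the two terms of the maximum.

For the second claim, write $r=k^2$ and multiply by $r$. The inequality becomes
$$\big(k^{3/2}-(1-k)\sqrt{1+k}\big)^2\le2k^2-1.$$
Expanding and dividing by $1-k$ gives $2+k-2k^2\le2\sqrt{k^3(1+k)}$. On $[1/\sqrt2,1]$, the left side is positive and decreasing, and the right side is increasing. The inequality fails at the left endpoint and holds at the right endpoint. Squaring gives $8k^3+7k^2-4k-4\ge0$. ∎

**Proof of (a).** Let $\Gamma_1(r)=\varphi_r((1-r)^2/r)$ be the weight of the one-step complete ladder. It is continuous and strictly increasing on $[1/2,1)$. It equals $(2r-1)^2/r$ for $r\le1/(2-\delta)$, and the inverse of this expression is $\rho$. For larger $r$ it equals the expression displayed in (a). At $r=1/(2-\delta)$, both equal $\delta^2/(2-\delta)$.

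Since $\Gamma\ge\Gamma_1$, Theorem 1 reduces the claim to showing that $\Gamma(r)=\Gamma_1(r)$ for $r\ge\min\{\hat r,1/(2-\delta)\}$.

If $r\ge1/(2-\delta)$, then $\Gamma_1(r)\ge\delta^2r$. Every longer ladder has weight at most $(\delta r)^2$, so $\Gamma(r)=\Gamma_1(r)$.

Now let $\hat r\le r\le1/(2-\delta)$. For $(a',b')$ on (11), the function
$$(a,b)\longmapsto1-ab-\sqrt r\,(1-ab')(1-a'b)$$
is affine in each argument. It is nonnegative at the three corners of $[0,H]^2$ with a zero coordinate. By Lemma 2, it is also nonnegative at $(H,H)$. It is therefore nonnegative on the whole square.

Taking $(a,b)=(a_{k-1},b_{k+1})$ and $(a',b')=(a_k,b_k)$ shows that deleting an interior entry of a ladder cannot decrease $Q$. After deleting all of them, we obtain $Q^2\le r(1-H^2)^2=\Gamma_1(r)$.

**Proof of (b).** Put $r=\rho(x)\in(1/2,\hat r)$. The quantity $1-Ha_*$ is positive and increasing in $r$. At $\hat r$, its square is $(2\hat r-1)/\hat r^{3/2}<1/4$. Hence $1-Ha_*\le\delta$, and the ladder $1>\sqrt r>r$ has weight exactly $r^2(1-Ha_*)^4$. By Lemma 2, this exceeds $r(1-H^2)^2=x$. Thus $r$ is not attainable, and Theorem 1 gives $R^*(x)<r$.

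**Proof of (c).** At $r=1/2$, we have $H=1$ and $a_*=\sqrt{\sqrt2-1}\in(0.64,0.65)$. The ladder $1>\sqrt r>r$ has weight $Q_*^2$, where $Q_*=\frac12(1-a_*)^2>0.06$. It remains to show that $Q\le Q_*$ for every complete ladder. For $n=1$, we have $Q=0$. For $n=2$, Lemma 2 applies.

On (11), $a^2=(1-b^2)/(1+b^2)\ge(1-b^2)^2$. Hence $1-a\le b^2$, and likewise $1-b\le a^2$.

For $n=3$, these bounds give $1-a_1b_2\le b_1^2+a_2^2$. Fix $w=(1-b_1)(1-a_2)$ and let $t=(1-b_1)+(1-a_2)\in[2\sqrt w,1+w]$. Then $b_1^2+a_2^2=2-2t+t^2-2w$ is convex in $t$. Checking the endpoints,
$$Q\le2^{-3/2}\max\{2w(1-\sqrt w)^2,\ w(1-w)^2\}\le2^{-3/2}\cdot\tfrac4{27}<0.06.$$

For $n\ge4$, either $b_2\le a_*$ or $a_{n-2}\le a_*$. Reversing the ladder and exchanging $a$ with $b$ preserves $Q$, so assume the former. Then
$$(1-b_1)(1-a_1b_2)\le1-b_2+b_1^2(1-b_1)b_2\le1-b_2+\tfrac4{27}b_2\le\sqrt2\,(1-b_2),$$
where the last step uses $b_2<0.7$. Deleting $\sigma_1$ therefore does not decrease $Q$, and induction on $n$ finishes the proof. ∎

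### A.4 Proof of Proposition 3

Let $\eta=\pi/(m+3)$ and $r=1/(4\cos^2\eta)$. List the elements of $Y$ as $z_0>\dots>z_m=x$, and set $s(z_j)=\sigma_j:=\sigma((j+1)\eta)$. This function is nondecreasing in $z_j$, with $\sigma_0=1$ and $\sigma_m=r$.

By (8), $g_j=0$, so (7) gives $\omega_j=r$. For $i<j$,
$$(1-\sigma_j)(\sigma_i-r)\ge\sigma_j\omega_j=\sigma_jr\ge\sigma_j\psi_r(z_j/z_i).$$
Proposition 1(b) shows that $r$ is attainable.

Conversely, take $r'\in(r,1)$, with angle $\eta'>\eta$. Then $(\pi-3\eta')/m<\eta'$. By Lemma 1, the complete ladder for $r'$ with $m$ equal angular steps has positive weight. Choose $0<v_k<\varphi_{r'}(\omega_k)$, and put $z_0=1$ and $z_k=v_kz_{k-1}$. Let $X=\{0,z_{m-1},\dots,z_0\}$ and $x=z_m$. The induction in Part 1 of Appendix A.1 uses only these points, so it shows that $r'$ is not attainable. Letting $r'\downarrow r$ completes the proof. ∎

## References

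Auster, S., and Y.-K. Che (2025). Pandora's box reopened: Robust search and choice overload. arXiv:2512.21192.

Bose, P., J.-L. De Carufel, and S. Durocher (2015). Searching on a line: A complete characterization of the optimal solution. *Theoretical Computer Science* 569.

Durandard, T., U. Vaidya, and B. Xu (2025). Robust contracting for sequential search. arXiv:2504.17948.

López-Ortiz, A., and S. Schuierer (2001). The ultimate strategy to search on $m$ rays? *Theoretical Computer Science* 261.

McCall, J. J. (1970). Economics of information and job search. *Quarterly Journal of Economics* 84.

Parakhonyak, A., and A. Sobolev (2015). Non-reservation price equilibrium and search without priors. *Economic Journal* 125.

Schlag, K. H., and A. Zapechelnyuk (2021). Robust sequential search. *Theoretical Economics* 16. Proposition numbers refer to arXiv:2008.00502.

Weitzman, M. L. (1979). Optimal search for the best alternative. *Econometrica* 47.
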